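\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\Cl}{\mathcal C^\alpha_\ell}
\newcommand{\Cv}{\mathcal C^\alpha_v}
\newcommand{\Cxv}{\mathcal C^\alpha_{x,v}}
\newcommand{\Ctr}{\mathcal C^\alpha_{\mathrm{tr}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
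\newcommand{\vv}{\langle v\rangle}
\newcommand{\fin}{f_{\mathrm{in}}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[The sharp hypothesis in the kinetic Schauder estimate]{The sharp hypothesis in the kinetic Schauder estimate\\ and rough data for a toy nonlinear model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Schauder estimate for linear kinetic Fokker--Planck equations assuming only that the averages of the coefficients and source along free trajectories are H\"older continuous. The data may be discontinuous in both time and position. Among data that are H\"older continuous in velocity, this condition is also necessary. We then consider the Imbert--Mouhot toy model. We construct global classical solutions for data with any integrable polynomial decay in velocity. With one more power of decay and no vacuum, we prove uniqueness for merely measurable data.
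\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A sharp Schauder estimate for linear kinetic equations}

We first study the equation
\begin{equation}\label{eq:lin}
Yg=a:D_v^2g+b\cdot\nabla_vg+cg+S,\qquad Y:=\partial_t+v\cdot\nabla_x .
\end{equation}
Here $a,b,c,S$ are bounded measurable functions of $(t,x,v)\in\R^{1+2d}$, and the matrix $a$ is symmetric with
\begin{equation}\label{eq:ell}
a\ge\lambda I\quad\text{for some }\lambda>0 .
\end{equation}
A solution is called \emph{classical} if $g,\nabla_vg,D_v^2g$ are continuous and the equation holds in the sense of distributions.

Let $\alpha\in(0,1)$. Imbert and Mouhot \cite[Theorem 1.1]{IM} estimated $D^2_vg$ and $Yg$ in the kinetic H\"older space $\Cl$ when $a,b,c,S\in\Cl$. It is now known that regularity of the data in $t$ is not needed to estimate $D_v^2g$, whereas regularity in $x$ cannot simply be dropped. We determine what is needed in its place.

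A bounded function $F$ belongs to the space $\Ctr$ if, for smooth weights $\theta$,
\begin{equation}\label{eq:informal}
\left|\int_{-1}^0\theta(s)\Big[F(t+r^2s,x+r^2sv,v)-F(t+r^2s,x'+r^2sv',v')\Big]\dd s\right|\le Cr^\alpha
\end{equation}
whenever $|x-x'|<r^3$ and $|v-v'|<r$; see Definition~\ref{def:spaces} for the precise statement. The absolute value is outside the integral, so oscillations of $F$ along trajectories are allowed to cancel. We write $Q_r=(-r^2,0]\times B_{r^3}\times B_r$ and
\[
\|g\|_{2+\alpha,\Omega}:=\|g\|_{\Cl(\Omega)}+\|\nabla_vg\|_{\Cl(\Omega)}+\|D_v^2g\|_{\Cl(\Omega)}+\|Yg\|_{\Ctr(\Omega)} .
\]

\begin{theorem}[The Schauder estimate]\label{thm:main}
Let $\alpha\in(0,1)$. Assume that \eqref{eq:ell} holds and that the $\Ctr(Q_2)$ norms of $a,b,c$ are at most $\Lambda$. Then every classical solution of \eqref{eq:lin} in $Q_2$ satisfies
\[
\|g\|_{2+\alpha,Q_1}\le C\left(\|S\|_{\Ctr(Q_2)}+\|g\|_{L^\infty(Q_2)}\right),\qquad C=C(d,\alpha,\lambda,\Lambda).
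\]
The same statement holds with $Q_1$ and $Q_2$ both replaced by $\R^{1+2d}$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{IM}. Indeed $\Cl\subset\Ctr$, and for data in $\Cl$ the equation turns our bound into a $\Cl$ bound on $Yg$. For such data one also has $\|S\|_{L^\infty}\lesssim[S]_{\Cl}+\|g\|_{L^\infty}$: after a translation, evaluate the equation at the minimum points of $\pm g+3\|g\|_{L^\infty}(-t+|x|^2+|v|^2)$ in $Q_1$.
\end{remark}

The hypothesis is necessary even for the weaker conclusion that $D_v^2g$ is H\"older continuous in $v$ alone. Let $\Cv$ denote the bounded measurable functions that are $\alpha$-H\"older continuous in $v$, uniformly in $(t,x)$.

\begin{theorem}[Necessity]\label{thm:nec}
Let $\Omega\subset\R^{1+2d}$ be open, let $a,b,c,S$ be locally in $\Cv$, and assume \eqref{eq:ell}.
\begin{enumerate}
\item[(i)] Suppose that $a,b,c$ are locally in $\Ctr$, and let $g$ be a classical solution of \eqref{eq:lin} in $\Omega$. Then, with all three spaces understood locally in $\Omega$,
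\[
D_v^2g\in\Cv\iff D_v^2g\in\Cl\iff S\in\Ctr .
\]
\item[(ii)] Let $z_0\in\Omega$. Then $a\in\Ctr$ near $z_0$ if and only if, for every symmetric matrix $H$, the equation $Yg=a:D_v^2g$ has a classical solution near $z_0$ with $D_v^2g\in\Cv$ and $D_v^2g(z_0)=H$.
\end{enumerate}
\end{theorem}

In the second part of the paper we consider the toy model of \cite{IM} on $\T^d\times\R^d$:
\begin{equation}\label{eq:toy}
Yf=\rho[f]\,Lf,\qquad Lf:=\nabla_v\cdot(\nabla_vf+vf),\qquad\rho[f]:=\int_{\R^d}f\dd v .
\end{equation}
Given $q>d$, a \emph{solution with datum $\fin$} is a classical solution $f\ge0$ for $t>0$ such that $\vv^qf$ is bounded on bounded time intervals and $f(t)\to\fin$ in $L^1$ as $t\to0$.

Let $\cP$ be the set of $x\in\T^d$ such that, for some $v$, the function $\fin$ is essentially bounded below by a positive constant near $(x,v)$. For continuous data, $\cP=\{\rho[\fin]>0\}$.

\begin{theorem}[Global well-posedness for the toy model]\label{thm:toy}
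Let $q>d$ and let $\fin$ be measurable with $0\le\fin\le A\vv^{-q}$.
\begin{enumerate}
\item[(i)] If $\cP\ne\emptyset$, then \eqref{eq:toy} has a global solution with datum $\fin$. Every solution satisfies
\[
f(t,x,v)\le CAe^{CAt}\vv^{-q},\qquad C=C(d,q).
\]
\item[(ii)] If $\cP=\T^d$ and $q>d+1$, then the solution is unique.
\end{enumerate}
\end{theorem}

The range $q>d$ in (i) is optimal, since for $q\le d$ the density may be infinite everywhere.

\subsection{Earlier Schauder estimates for kinetic equations}

For H\"older continuous coefficients we refer to \cite{Lu,Ma,IM,Lo}, and to \cite{IS} for nonlocal equations. Brandt \cite{Br} observed that parabolic Schauder estimates need no regularity in time. The kinetic counterpart is proved in \cite{CHM,BB,HW,DY,LPP}. There the data belong to the space $\Cxv$ of functions that are measurable in $t$, $C^{\alpha/3}$ in $x$ and $C^\alpha$ in $v$. To our knowledge this was the weakest hypothesis under which $D_v^2g\in\Cl$ was known. Dini moduli, which lead to a weaker conclusion, are treated in \cite{BBS}.

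Henderson and Wang conjectured that data in $\Cv$ give $D_v^2g\in\Cv$ \cite[Conjecture 1.3]{HW}. Dong and Wang \cite{DW} recently disproved this, using among other examples the sources $\cos(Nx_1)$. Theorem~\ref{thm:nec} shows that membership in $\Ctr$ is exactly the hypothesis missing from the conjecture.

For a continuous function of $x$ alone, \eqref{eq:informal} with $v=v'=0$ is the $C^{\alpha/3}$ condition, in agreement with \cite{DW}. In general, however, $\Ctr$ is much larger than $\Cxv$. For instance, when $d=1$ and $|v|<1$, Theorem~\ref{thm:main} applies to
\[
a=3+\phi_1(x-2t)+\phi_2(x+2t)
\]
with arbitrary measurable functions $|\phi_i|\le1$; see Example~\ref{ex}.

\subsection{Background on the toy model}

Equation \eqref{eq:toy} is a simplified version of the Landau equation. Global well-posedness was proved in \cite{IM} for Sobolev data lying between two multiples of $\mu=(2\pi)^{-d/2}e^{-|v|^2/2}$. Anceschi and Zhu \cite{AZ} obtained global smooth solutions for continuous data with $0\le\fin\le C\mu$, and weak solutions for certain measurable data under the same bound. They proved uniqueness when $\fin$ is H\"older continuous and $\rho[\fin]$ is bounded below.

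In both works the density is controlled through the propagated bound $f\le C\mu$. This excludes even a Maxwellian of temperature larger than one. Theorem~\ref{thm:toy} removes that bound, and it requires no continuity of the datum for uniqueness.

For the Landau equation, uniqueness from rough data with a modulus of continuity is studied in \cite{HST2,HW}; see also the recent work \cite{W}. Golding and Henderson \cite{GH} obtain global solutions of the Landau--Fermi--Dirac equation from polynomial barriers, using the Pauli exclusion bound.

\subsection{Strategy of the proofs}

\begin{enumerate}
\item Coefficients in $\Ctr$ cannot be frozen, because their oscillation in small cylinders need not be small. Their blow-ups do converge \emph{weakly} to functions of $t$. This is enough for Simon's compactness method \cite{Si}, which was used for kinetic equations in \cite{IS}. We run the argument on $\nabla_vg$ instead of $g$.
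\item For necessity, we write an average in time as a superposition of averages along free trajectories, as in the inversion of the Radon transform.
\item For the toy model, $L\vv^{-q}$ is bounded above by a multiple of $\mu$, and $L\mu=0$. This gives a \emph{linear} Gr\"onwall inequality for $\|\rho\|_{L^\infty}$.
\item For measurable data, the energy estimate for a difference of solutions contains the non-integrable factor $1/t$. This factor multiplies only the difference of the densities, for which velocity averaging gains a power of $t$.
\end{enumerate}
Theorem~\ref{thm:toy} uses Theorem~\ref{thm:main} only for coefficients in $\Cxv$. Its new ingredients are (3) and (4).

\subsection{Perspectives}

The constant in Theorem~\ref{thm:main} is not explicit. We make no claim that $g\in C_x^{(2+\alpha)/3}$, which is known for data in $\Cxv$ \cite{HW,DY}. For the toy model, we leave open uniqueness when $d<q\le d+1$ or $\cP\ne\T^d$. Higher regularity and long-time behaviour are not considered.

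\subsection{Organisation of the article}

Section~\ref{sec:spaces} introduces the spaces and proves the hypoelliptic estimate behind necessity. Section~\ref{sec:schauder} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:nec}, and Section~\ref{sec:toy} that of Theorem~\ref{thm:toy}.

\subsection{Notation}

We write $z=(t,x,v)$, $\|z\|=\max(|t|^{1/2},|x|^{1/3},|v|)$, $\vv=(1+|v|^2)^{1/2}$ and $\T^d=\R^d/\mathbb Z^d$. Suprema and oscillations of measurable functions are essential ones. The constants in $\lesssim$ and $O(\cdot)$ depend only on the parameters of the statement being proved.

\section{H\"older spaces}\label{sec:spaces}

\subsection{Galilean translations, dilations and cylinders}

Set
\begin{gather*}
z_0\circ z:=(t_0+t,x_0+x+tv_0,v_0+v),\qquad Q_r(z_0):=z_0\circ Q_r,\\
F_{z_0,r}(z):=F\big(z_0\circ(r^2t,r^3x,rv)\big).
\end{gather*}
Then $Y(F_{z_0,r})=r^2(YF)_{z_0,r}$ and $\nabla_v(F_{z_0,r})=r(\nabla_vF)_{z_0,r}$. Moreover $Q_r(z_0)\subset Q_{s+r}$ whenever $z_0\in Q_s$.

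\subsection{H\"older continuity of transport averages}

A \emph{window} is a function $\theta\in C_c^\infty((-1,0))$ with $|\theta''|\le1$; in particular $|\theta|,|\theta'|\le1$. The associated transport average is
\[
M_\theta F(x,v):=\int\theta(t)F(t,x+tv,v)\dd t .
\]

\begin{definition}\label{def:spaces}
Let $\Omega$ be an open set or a cylinder. We define
\begin{align*}
[F]_{\Ctr(\Omega)}&:=\sup_{Q_r(z_0)\subset\Omega}\ \sup_{\theta\text{ window}}\ r^{-\alpha}\osc_{B_{1/2}\times B_{1/2}}M_\theta F_{z_0,r},\\
[F]_{\Cl(\Omega)}&:=\sup_{Q_r(z_0)\subset\Omega}r^{-\alpha}\osc_{Q_r(z_0)}F,\\
[F]_{\Cxv(\Omega)}&:=\sup_{(t,x,v),(t,x',v')\in\Omega}\frac{|F(t,x,v)-F(t,x',v')|}{(|x-x'|^{1/3}+|v-v'|)^\alpha}.
\end{align*}
The seminorm $[F]_{\Cv(\Omega)}$ is defined like the last one, with $x'=x$. Each norm is the seminorm plus $\|F\|_{L^\infty(\Omega)}$.
\end{definition}

Cylinders of radius at least $r_0$ contribute at most $2r_0^{-\alpha}\|F\|_{L^\infty}$, so membership in these spaces is a local property. The seminorms are lower semicontinuous under weak-$*$ convergence in $L^\infty$.

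We mollify on the left:
\[
F^\eps(z):=\int F(\zeta\circ z)\eta_\eps(\zeta)\dd\zeta,
\]
where $\eta_\eps$ is a smooth probability density supported in the interior of $Q_\eps$. The function $F^\eps$ is smooth, and the operation commutes with $Y$ and $\nabla_v$. Left translations map cylinders to cylinders. Hence each seminorm of $F^\eps$ on $Q_s$ is at most that of $F$ on $Q_{s+\eps}$, and likewise on the whole space.

\begin{lemma}\label{lem:basic}
The following hold for bounded functions.
\begin{enumerate}
\item[(a)] $[F]_{\Ctr}\le[F]_{\Cl}$ and $[F]_{\Ctr}\lesssim[F]_{\Cxv}$.
\item[(b)] $[FG]_{\Ctr}\le[F]_{\Ctr}\|G\|_{L^\infty}+2\|F\|_{L^\infty}[G]_{\Cl}$.
\item[(c)] For each $\varphi\in C_c^\infty(\{t<0\})$ there are $R,C$, independent of $F$, such that $|\int F\,\nabla_{x,v}\varphi|\le C[F]_{\Ctr(Q_R)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the definitions. For (b), on each cylinder write $FG=G_0F+(G-G_0)F$, where $G_0$ is the mean of $G$ on that cylinder.

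For (c), we may assume by mollification that $F$ is continuous. Let $\psi$ be a component of $\nabla_{x,v}\varphi$ and put $\theta_{x,v}(t)=\psi(t,x+tv,v)$. After a dilation, this function of $(t,x,v)$ is supported in $(-1,0)\times B_{1/2}\times B_{1/2}$. Since $\iint\theta_{x,v}(t)\dd x\dd v=0$ for every $t$,
\[
\int F\psi=\iint\big(M_{\theta_{x,v}}F(x,v)-M_{\theta_{x,v}}F(0,0)\big)\dd x\dd v .
\]
Each $\theta_{x,v}$ is a bounded multiple of a window, and (c) follows.
\end{proof}

\begin{example}\label{ex}
Let $F=\phi(e\cdot x-\kappa t)$ with $|e|=1$, $\kappa\in\R$ and $\phi\in L^\infty(\R)$. Let $\Omega=\{|e\cdot v-\kappa|>1\}$ and $Q_r(z_0)\subset\Omega$. With $y=e\cdot(x_0+r^3x)-\kappa t_0$ and $u=e\cdot(v_0+rv)-\kappa$, we have
\[
M_\theta F_{z_0,r}(x,v)=\int\phi(s)\,\theta\Big(\frac{s-y}{r^2u}\Big)\frac{\dd s}{r^2|u|}.
\]
The derivatives in $y$ and $u$ are bounded by $r^{-2}\|\phi\|_\infty$ and $2\|\phi\|_\infty$. The variables $y$ and $u$ vary by at most $r^3$ and $r$. The oscillation is therefore at most $\min(3r,2)\|\phi\|_\infty$, and $[F]_{\Ctr(\Omega)}\le3\|\phi\|_\infty$.
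\end{example}

\subsection{Interpolation inequalities}

For smooth $g$, put
\begin{gather*}
\cE(g;z_0,r):=\sup_{z\in Q_r(z_0)}\left(\frac{|\nabla_vg(z)-\nabla_vg(z_0)-D_v^2g(z_0)(v-v_0)|}{r^{1+\alpha}}+\frac{|D^2_vg(z)-D^2_vg(z_0)|}{r^\alpha}\right),\\
\cN(g;\Omega):=\sup_{Q_r(z_0)\subset\Omega}\cE(g;z_0,r).
\end{gather*}
If $\Omega$ is bounded and $g$ is smooth near $\overline\Omega$, then $\cN(g;\Omega)$ is finite.

\begin{lemma}\label{lem:interp}
With $\cE=\cE(g;z_0,r)$,
\begin{align}
r|\nabla_vg(z_0)|+r^2|D_v^2g(z_0)|&\lesssim r^{2+\alpha}\cE+\|g\|_{L^\infty(Q_r(z_0))},\label{eq:i1}\\
\osc_{Q_r(z_0)}\nabla_vg&\lesssim r^{1+\alpha}\cE+r|D_v^2g(z_0)|,\label{eq:i2}\\
\osc_{Q_r(z_0)}g&\lesssim r\|\nabla_vg\|_{L^\infty(Q_{2r}(z_0))}+r^2\|Yg\|_{L^\infty(Q_{2r}(z_0))}.\label{eq:i3}
\end{align}
\end{lemma}

\begin{proof}
We may take $z_0=0$ and $r=1$. On $B_1$, the function $g(0,0,\cdot)$ differs from its Taylor polynomial of degree two by at most $\cE$. All norms on such polynomials are equivalent, which gives \eqref{eq:i1}. Inequality \eqref{eq:i2} follows from the definition of $\cE$.

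For \eqref{eq:i3}, let $(t,x,v)\in Q_1$ and $w=x/(t+2)$. Move in velocity to $(t,x,w)$, then along the free trajectory to $(-2,0,w)$, then in velocity to $(-2,0,0)$. This path stays in $Q_2$ and its endpoint is fixed.
\end{proof}

\subsection{A hypoelliptic estimate}

The next result transfers regularity from $v$ to $x$, in the spirit of \cite{Bo}. In contrast with the hypoelliptic H\"older estimates of \cite{IM,DY}, its right-hand side involves increments in $v$ only.

\begin{proposition}\label{prop:hypo}
Let $g$ be bounded and compactly supported in $\R^{1+2d}$, with $Yg,D_v^2g\in\Cv$. Then
\[
[Yg]_{\Ctr}\le C(d,\alpha)\left([Yg]_{\Cv}+[D_v^2g]_{\Cv}\right).
\]
\end{proposition}

\begin{proof}
By mollification we may assume $g\in C_c^\infty$. Put $h=Yg$ and normalise so that $[h]_{\Cv}+[D_v^2g]_{\Cv}\le1$. By translation and dilation, it suffices to bound the oscillation of $M_\theta h$ on $B_{1/2}\times B_{1/2}$ for every window $\theta$.

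We use the following standard fact. If the Fourier transform of $\phi\in L^1(\R)$ is supported in $\{|\eta|\ge B\}$, then for bounded $F$
\begin{equation}\label{eq:jackson}
\Big|\int F\phi\Big|\lesssim\|\phi\|_{L^1}\min\big(B^{-\alpha}[F]_{C^\alpha},\,B^{-2-\alpha}[F'']_{C^\alpha}\big).
\end{equation}
To see this, choose $\hat\kappa\in C_c^\infty((-1,1))$ equal to $1$ near $0$. Replacing $F$ with $F-F*B\kappa(B\,\cdot)$ does not change the integral, and Taylor's formula bounds this difference.

\medskip\noindent\textbf{Step 1: a test function.}
Fix $j\in\{1,\dots,d\}$ and $K$ with $\hat K\in C_c^\infty(\{\xi_j\ne0\})$. Define $J$ by $\hat J=|\xi_j|\hat K/(2\pi)$. For $\nu>0$ put $K_\nu=\nu^dK(\nu\,\cdot)$, $J_\nu=\nu^dJ(\nu\,\cdot)$ and
\[
\varphi(t,x,w):=\nu\int\theta(s)\,J_\nu\big(x+(s-t)we_j\big)\dd s,\qquad w\in\R .
\]
This function has four properties.
\begin{enumerate}
\item[(a)] $(\partial_t+w\partial_{x_j})\varphi=0$.
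\item[(b)] $\|\varphi(t,\cdot,w)\|_{L^1_x}\lesssim\nu(1+\nu|w|)^{-2}$. For $\nu|w|\ge1$, write $J=\partial_j^2\tilde J$ with $\tilde J$ a Schwartz function and integrate by parts twice in $s$. It follows that $\|\varphi(t)\|_{L^1_{x,w}}\lesssim1$ and $\||w|^\alpha\varphi(t)\|_{L^1_{x,w}}\lesssim\nu^{-\alpha}$.
\item[(c)] $\int\varphi\dd w=\theta(t)K_\nu(x)$. Indeed, the Fourier transform of $\varphi$ in $x$ is
\[
\frac{|\xi_j|}{2\pi}\hat K_\nu(\xi)\int\theta(s)e^{i(s-t)w\xi_j}\dd s,
\]
and we apply Fourier inversion to $\theta$.
\item[(d)] For $|t|\ge2$, the Fourier transform of $w\mapsto\varphi(t,x,w)$ is supported in $\{|\eta|\gtrsim\nu|t|\}$. This holds because $|s-t|\ge|t|/2$ on the support of $\theta$.
\end{enumerate}

\medskip\noindent\textbf{Step 2: one frequency.}
By (a), for $T\ge2$,
\[
\left[\iint g(t,x,we_j)\varphi\dd x\dd w\right]_{t=-T}^{t=T}=\int_{-T}^T\iint h(t,x,we_j)\varphi\dd x\dd w\dd t .
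\]
By (b), (d) and \eqref{eq:jackson}, the left-hand side is $O((\nu T)^{-2-\alpha})$. For the same reasons, the times $2\le|t|\le T$ contribute $O(\nu^{-\alpha}T^{1-\alpha})$ to the right-hand side. For $|t|\le2$ we replace $h(t,x,we_j)$ with $h(t,x,0)$, at the cost $O(\nu^{-\alpha})$ by (b), and then use (c). This gives
\[
\left|\int K_\nu(x)\,M_\theta h(x,0)\dd x\right|\lesssim(\nu T)^{-2-\alpha}+\nu^{-\alpha}T^{1-\alpha}.
\]
Choose $T=2\max(1,\nu^{-2/3})$. Applying the result to $K(-\,\cdot)$ and to the translates $g((0,x,v)\circ\,\cdot)$, we find
\begin{equation}\label{eq:freq}
\|K_\nu*_xM_\theta h\|_{L^\infty_{x,v}}\lesssim
\begin{cases}\nu^{-\alpha}&\text{if }\nu\ge1,\\ \nu^{-(2+\alpha)/3}&\text{if }\nu\le1.\end{cases}
\end{equation}

\medskip\noindent\textbf{Step 3: summation.}
Take a Littlewood--Paley decomposition
\[
1=\sum_{\nu\in2^{\mathbb Z}}\sum_{j=1}^d\hat K^j(\xi/\nu)\quad(\xi\ne0),\qquad\hat K^j\in C_c^\infty(\{\xi_j\neq0\}).
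\]
Let $\Pi$ be the Fourier multiplier in $x$ given by the terms with $\nu<1$. It is the convolution with a Schwartz function. Since $(2+\alpha)/3<1$, estimate \eqref{eq:freq} and Bernstein's inequality give
\begin{equation}\label{eq:LP}
\|(1-\Pi)M_\theta h\|_{L^\infty}+\|\nabla_x\Pi M_\theta h\|_{L^\infty}\lesssim1 .
\end{equation}
Thus $M_\theta h(x,v)=\Pi M_\theta h(0,v)+O(1)$ for $|x|,|v|\le1$.

It remains to vary $v$. Both $\Pi h$ and $\nabla_x\Pi h$ have bounded $\Cv$ seminorms, so
\begin{align*}
\Pi M_\theta h(0,v)-\Pi M_\theta h(0,0)
&=\int\theta(t)\big[\Pi h(t,tv,0)-\Pi h(t,0,0)\big]\dd t+O(1)\\
&=\int_0^1\!\!\int t\theta(t)\,v\cdot\nabla_x\Pi h(t,\sigma tv,0)\dd t\dd\sigma+O(1)\\
&=\int_0^1v\cdot\nabla_x\Pi M_{t\theta}h(0,\sigma v)\dd\sigma+O(1).
\end{align*}
The function $t\theta(t)/3$ is a window, so the last line is $O(1)$ by \eqref{eq:LP}.
\end{proof}

\section{The Schauder estimate}\label{sec:schauder}

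We shall use the classical solvability of the Cauchy problem for smooth data. Suppose that $a,b,c,S$ and the initial datum are smooth, that \eqref{eq:ell} holds, that $|b|\lesssim\vv$, and that the other data are bounded. The Feynman--Kac formula then gives a solution of \eqref{eq:lin}. It is continuous up to the initial time and smooth afterwards by H\"ormander's theorem \cite{Ho}. It is nonnegative if $g(0)$ and $S$ are, and
\begin{equation}\label{eq:FK}
\|g(t)\|_{L^\infty}\le e^{t\|c\|_\infty}\big(\|g(0)\|_{L^\infty}+t\|S\|_{L^\infty}\big).
\end{equation}

\subsection{A Liouville theorem}

Let $\bar a(t)\ge0$ be a bounded measurable symmetric matrix, and put $\cK=Y-\bar a(t):D_v^2$. Call a function \emph{tame} if it is locally Lipschitz in $t$ and smooth in $(x,v)$, and if all its $(x,v)$-derivatives have polynomial growth, locally uniformly in $t$. For tame $F$, It\^o's formula gives
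\begin{equation}\label{eq:ito}
F(z_0)=\EE F(Z_s)+\int_0^s\EE\,\cK F(Z_{s'})\dd s' .
\end{equation}
Here $Z$ is the Gaussian process defined from a Brownian motion $B$ by
\[
Z_s=\Big(t_0-s,\ x_0-\int_0^sV_{s'}\dd s',\ V_s\Big),\qquad V_s=v_0+\int_0^s\sqrt{2\bar a(t_0-s')}\dd B_{s'} .
\]
For fixed $z_0$ and $p>0$ we have $\EE\|Z_s\|^p=O(s^{p/2})$ as $s\to\infty$.

By \emph{mollification at fixed time} we mean averaging $F((0,y,w)\circ z)$ against a smooth compactly supported probability density in $(y,w)$. It commutes with $Y$, $\nabla_x$, $\nabla_v$ and multiplication by $\bar a(t)$.

\begin{proposition}\label{prop:liouville}
Let $U$ be an $\R^d$-valued function on $\{t\le0\}$. Assume that $U$ and $W=\nabla_vU$ are continuous, that $W$ is symmetric, and that $|U|\le\|z\|^{1+\alpha}$ and $|W|\le\|z\|^\alpha$. Put $h=\bar a(t):W$. Suppose that a vector-valued distribution $P$ satisfies, in $\{t<0\}$,
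\begin{equation}\label{eq:system}
YU+P=\nabla_vh,\qquad YP=\nabla_xh,\qquad\partial_{v_j}P_i=\partial_{x_i}U_j .
\end{equation}
If either $\bar a\ge\lambda I$ with $\lambda>0$, or $W$ is independent of $v$, then $U=0$.
\end{proposition}

\begin{proof}
We mollify at fixed time and keep the same notation. The system is preserved. The growth bounds now hold, up to a constant, with $1+\|z\|$ in place of $\|z\|$. The functions $U$ and $h$ are smooth in $(x,v)$, with derivatives of polynomial growth.

Write $\tilde F(t,x,v)=F(t,x+tv,v)$, and take $\theta\in C_c^\infty((-1,0))$ with integral $1$. Then \eqref{eq:system} gives
\[
\partial_t\tilde P=\widetilde{\nabla_xh},\qquad
\int\theta\tilde P\dd t=\int\big(\theta\,\widetilde{\nabla_vh}+\theta'\tilde U\big)\dd t,\qquad
\partial_t\tilde U=\widetilde{\nabla_vh}-\tilde P .
\]
The first two identities show that $P$ is a tame function. The third then shows that $U$ is tame.

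By the symmetry of $W$ we have $\nabla_vh=\bar a:D_v^2U$. By the last equation in \eqref{eq:system} we have $\nabla_xh=\bar a:D_v^2P$. Hence $\cK P=0$ and $\cK U=-P$. Formula \eqref{eq:ito} gives $\EE P(Z_s)=P(z_0)$, and then
\[
sP(z_0)=\EE U(Z_s)-U(z_0)=O\big(s^{(1+\alpha)/2}\big).
\]
Since $\alpha<1$, it follows that $P=0$. Therefore $\nabla_xU=0$ and $\partial_tU=\bar a:D_v^2U$.

Suppose that $\bar a\ge\lambda I$. Then $W(t_0,v_0)=\EE W(t_0-s,V_s)$, and the covariance of $V_s$ is comparable to $sI$. Differentiating the Gaussian density gives $|\nabla_vW(t_0,v_0)|=O(s^{(\alpha-1)/2})$, which tends to $0$. So $\nabla_vW=0$ in both cases, and hence $\partial_tU=0$.

We now remove the mollification. The original $U$ is an affine function of $v$ alone. Since $|U|\le\|z\|^{1+\alpha}$, it vanishes.
\end{proof}

\subsection{The core estimate}

We treat two cases together; the second is needed for Theorem~\ref{thm:nec}.
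\begin{itemize}
\item[(E)] Condition \eqref{eq:ell} holds and the $\Ctr$ norms of $a,b,c$ are at most $\Lambda$. We put
\[
\cD(\Omega)=\|g\|_{L^\infty(\Omega)}+\|S\|_{\Ctr(\Omega)}.
\]
\item[(T)] The coefficients $a,b,c$ vanish. We put
\[
\cD(\Omega)=\|g\|_{L^\infty(\Omega)}+\|S\|_{\Ctr(\Omega)}+[D_v^2g]_{\Cv(\Omega)}.
\]
\end{itemize}

\begin{lemma}\label{lem:core}
For each $\eps>0$ there is $C_\eps=C(\eps,d,\alpha,\lambda,\Lambda)$ with the following property. If $g$ is smooth near $\overline{Q_4}$ and solves \eqref{eq:lin} in $Q_4$, in case (E) or (T), then
\[
\sup_{r\le1}\cE(g;0,r)\le\eps\,\cN(g;Q_4)+C_\eps\cD(Q_4).
\]
\end{lemma}

\begin{proof}
Suppose not. After normalisation, there are solutions $g_n$ with data $a_n,b_n,c_n,S_n$, all in the same case, and radii $r_n\le1$, such that
\[
\cN(g_n;Q_4)=1,\qquad\cD_n(Q_4)\to0,\qquad\cE(g_n;0,r_n)\ge\eps .
\]

\noindent\textbf{Step 1: lower-order terms.}
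By \eqref{eq:i1} with arbitrarily small $r$, both $\nabla_vg_n$ and $D_v^2g_n$ tend to $0$ uniformly in $Q_3$. This forces $r_n\to0$. By the equation, $Yg_n\to0$ uniformly in $Q_3$.

Next, $g_n$ and $\nabla_vg_n$ tend to $0$ in $\Cl(Q_1)$. This follows from \eqref{eq:i2} and \eqref{eq:i3} on small cylinders, and from uniform convergence on the others. By Lemma~\ref{lem:basic}(b), the function
\[
\Sigma_n:=S_n+b_n\cdot\nabla_vg_n+c_ng_n+a_n:D_v^2g_n(0)
\]
therefore satisfies $[\Sigma_n]_{\Ctr(Q_1)}\to0$.

\medskip\noindent\textbf{Step 2: blow-up.}
On $Q_{1/r_n}$ define
\begin{gather*}
u_n:=r_n^{-2-\alpha}\Big(g_n-\nabla_vg_n(0)\cdot v-\tfrac12D_v^2g_n(0)v\cdot v\Big)_{0,r_n},\\
\hat a_n:=(a_n)_{0,r_n},\qquad\hat\Sigma_n:=r_n^{-\alpha}(\Sigma_n)_{0,r_n}.
\end{gather*}
Then $Yu_n=\hat a_n:D_v^2u_n+\hat\Sigma_n$. The $\Ctr(Q_{1/r_n})$ seminorms of $\hat a_n$ and $\hat\Sigma_n$ tend to $0$.

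The functions $U_n=\nabla_vu_n$ and $W_n=D_v^2u_n$ vanish at the origin, and $\cN(u_n;Q_{1/r_n})\le1$. Hence $|U_n|\le\|z\|^{1+\alpha}$ and $|W_n|\le\|z\|^\alpha$, and both sequences are locally equicontinuous. Along a subsequence they converge, uniformly on compact subsets of $\{t\le0\}$, to $U$ and $W=\nabla_vU$. Since $\cE(u_n;0,1)\ge\eps$, we have $U\not\equiv0$.

\medskip\noindent\textbf{Step 3: the limit system.}
Along a further subsequence, $\hat a_n$ converges weakly-$*$ to a matrix $\bar a$. By Lemma~\ref{lem:basic}(c), $\bar a$ depends on $t$ only, and $\nabla_{x,v}\hat\Sigma_n\to0$ in the sense of distributions. Since $W_n$ converges locally uniformly, $\hat a_n:W_n$ converges weakly to $h:=\bar a:W$. Thus $\nabla_{x,v}Yu_n\to\nabla_{x,v}h$ in the sense of distributions.

It follows that $P_n:=\nabla_xu_n=\nabla_vYu_n-YU_n$ converges to $P:=\nabla_vh-YU$. The identities $YP_n=\nabla_xYu_n$ and $\partial_{v_j}P_{n,i}=\partial_{x_i}U_{n,j}$ pass to the limit, so \eqref{eq:system} holds.

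In case (E) we have $\bar a\ge\lambda I$. In case (T) we have $[W_n]_{\Cv}\to0$, so $W$ is independent of $v$. Proposition~\ref{prop:liouville} gives $U=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:apriori}
Let $g$ be smooth near $\overline{Q_{7/4}}$ and solve \eqref{eq:lin} in $Q_{7/4}$, in case (E) or (T). Then $\|g\|_{2+\alpha,Q_1}\lesssim\cD(Q_{7/4})$.
\end{proposition}

\begin{proof}
Write $\cD=\cD(Q_{7/4})$ and $\cN_s=\cN(g;Q_s)$. Let $3/2\le s<s'\le7/4$, $R=(s'-s)/4$, $\eps\in(0,1)$ and $Q_r(z_0)\subset Q_s$. Note that $Q_{4R}(z_0)\subset Q_{s'}$.

If $r\le R$, we apply Lemma~\ref{lem:core} to $g_{z_0,R}$. The rescaling does not increase the norms of the data, so
\[
\cE(g;z_0,r)\le\eps\cN_{s'}+C_\eps R^{-2-\alpha}\cD .
\]
If $r>R$, we use \eqref{eq:i1} with radius $\eps R$ at each point of $Q_s$:
\[
\cE(g;z_0,r)\lesssim R^{-1-\alpha}\|\nabla_vg\|_{L^\infty(Q_s)}+R^{-\alpha}\|D_v^2g\|_{L^\infty(Q_s)}\lesssim\eps^\alpha\cN_{s'}+\eps^{-2}R^{-2-\alpha}\cD .
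\]
Fixing $\eps$ small, we obtain $\cN_s\le\frac1{16}\cN_{s'}+C(s'-s)^{-3}\cD$. We iterate along $s_j=\frac74-2^{-j-2}$. Since $\cN_{7/4}<\infty$ and $\sum_j16^{-j}8^j<\infty$, this gives $\cN_{3/2}\lesssim\cD$.

Now \eqref{eq:i1} and the equation bound $\nabla_vg$, $D_v^2g$ and $Yg$ in $Q_{5/4}$. Then \eqref{eq:i2}, \eqref{eq:i3} and the bound on $\cN_{3/2}$ control $g,\nabla_vg,D_v^2g$ in $\Cl(Q_1)$. The bound on $Yg$ in $\Ctr(Q_1)$ follows from the equation and Lemma~\ref{lem:basic}(b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We may assume that the right-hand side is finite. Extend $a$ by $\lambda I$, and $b,c,S,g$ by zero, outside $Q_2$. In $Q_{7/4}$, the function $g^\eps$ solves \eqref{eq:lin} with coefficients $a^\eps,b^\eps,c^\eps$ and source $S^\eps+e_\eps$, where
\[
e_\eps=(a:D_v^2g)^\eps-a^\eps:D_v^2g^\eps+(b\cdot\nabla_vg)^\eps-b^\eps\cdot\nabla_vg^\eps+(cg)^\eps-c^\eps g^\eps .
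\]
The functions $g,\nabla_vg,D_v^2g$ are uniformly continuous in $Q_{15/8}$. Hence $e_\eps\to0$ uniformly in $Q_{7/4}$. Using a cutoff, extend $e_\eps|_{Q_{7/4}}$ to a smooth function on the whole space whose sup norm still tends to $0$.

Let $k_\eps$ solve \eqref{eq:lin} with coefficients $a^\eps,b^\eps,c^\eps$, source $e_\eps$ and zero datum at $t=-4$. By \eqref{eq:FK}, $k_\eps\to0$ uniformly for $t\le0$. The smooth function $g^\eps-k_\eps$ solves the mollified equation with source $S^\eps$ in $Q_{7/4}$. Proposition~\ref{prop:apriori} gives
\[
\|g^\eps-k_\eps\|_{2+\alpha,Q_1}\lesssim\|S\|_{\Ctr(Q_2)}+\|g\|_{L^\infty(Q_2)}+o(1).
\]
We conclude by lower semicontinuity. For the whole space, we apply this estimate in every $Q_1(z_0)$, and use sup norms for cylinders of radius larger than $1$. \qed

\subsection{Proof of Theorem~\ref{thm:nec}}

We first prove the following local implication, for $g$ with $g,\nabla_vg,D_v^2g$ continuous:
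\begin{equation}\label{eq:transfer}
Yg,\ D_v^2g\in\Cv\quad\Longrightarrow\quad Yg\in\Ctr\ \text{ and }\ g,\nabla_vg,D_v^2g\in\Cl .
\end{equation}
Multiplication by a smooth cutoff preserves the hypothesis, so we may assume that $g$ has compact support. Then $Yg\in\Ctr$ by Proposition~\ref{prop:hypo}. The rest follows from case (T) of Proposition~\ref{prop:apriori}, applied to the translates of $g^\eps$.

\medskip\noindent\textbf{Part (i).}
If $S\in\Ctr$ locally, then $D_v^2g\in\Cl$ locally by Theorem~\ref{thm:main} and rescaling. This in turn implies $D_v^2g\in\Cv$ locally.

Suppose now that $D_v^2g\in\Cv$ locally. The equation gives $Yg\in\Cv$ locally. By \eqref{eq:transfer} and Lemma~\ref{lem:basic}(b),
\[
S=Yg-a:D_v^2g-b\cdot\nabla_vg-cg
\]
is locally in $\Ctr$.

\medskip\noindent\textbf{Part (ii), necessity of $a\in\Ctr$.}
Choose solutions $g_j$ whose Hessians $W_j=D_v^2g_j\in\Cv$ form a basis of the symmetric matrices at $z_0$. By \eqref{eq:transfer}, $W_j\in\Cl$ and $a:W_j=Yg_j\in\Ctr$ near $z_0$. The dual basis $(W_j^*)$ depends smoothly on $(W_j)$, so it also lies in $\Cl$ near $z_0$. Therefore $a=\sum_j(a:W_j)W_j^*$ lies in $\Ctr$ near $z_0$.

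\medskip\noindent\textbf{Part (ii), sufficiency.}
We may take $z_0=0$. Replacing $a$ with $\chi a+(1-\chi)I$ for a cutoff $\chi$, we may assume $a\in\Ctr(\R^{1+2d})$. For $r\le1$ put $a_r=a_{0,r}$, and solve
\[
Yk=a_r^\eps:(D_v^2k+H)\quad\text{for }t>-5,\qquad k|_{t=-5}=0 .
\]
By \eqref{eq:FK}, $|k|\lesssim t+5$. Theorem~\ref{thm:main} then gives local H\"older bounds on $k,\nabla_vk,D_v^2k$, uniformly in $\eps$ and $r$. Letting $\eps\to0$ along a subsequence, we obtain a classical solution $k_r$ with coefficient $a_r$.

Now let $r\to0$ along a subsequence. By Lemma~\ref{lem:basic}(c), $a_r$ converges weakly-$*$ to a matrix $\bar a(t)$. The functions $k_r$ converge locally uniformly, together with two velocity derivatives, to a limit $k$. The function $F=k-\int_{-5}^t\bar a:H$ satisfies $\cK F=0$ and $|F|\lesssim t+5$. Mollifying at fixed time and using \eqref{eq:ito}, we see that $F=0$. Hence $D_v^2k_r(0)\to0$.

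The function $r^2(k_r)_{0,1/r}+\frac12Hv\cdot v$ solves $Yg=a:D_v^2g$ near $0$. Its Hessian is in $\Cv$ and equals $H+o(1)$ at $0$. The attainable Hessians thus form a dense linear subspace of the symmetric matrices, so all are attained. \qed

\section{Global well-posedness for the toy model}\label{sec:toy}

Fix $q>d$. We first consider the linear equation
\begin{equation}\label{eq:lintoy}
Yf=a(t,x)Lf
\end{equation}
on a bounded time interval, where the scalar $a$ is continuous for $t>0$ and $0\le a\le\Lambda$. Solutions are taken to be nonnegative, classical for $t>0$, continuous with values in $L^1$ for $t\ge0$, and such that $\vv^qf$ is bounded.

We use the following comparison principle. If $u$ is classical and $Yu\le aLu$ in $\{u>0\}$, then $Yu_+\le aLu_+$ in the sense of distributions, by Kato's inequality. Test this with a cutoff $\chi(v/R)$. The function $(\Delta_v-v\cdot\nabla_v)\chi(v/R)$ is bounded uniformly in $R\ge1$ and supported in $|v|\ge R$. Letting $R\to\infty$, we see that $\|u_+(t)\|_{L^1}$ is nonincreasing, provided $u_+\lesssim\vv^{-q}$. The same holds for $x\in\R^d$ if $u_+$ has compact support.

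\subsection{Polynomial upper bounds}

\begin{lemma}\label{lem:upper}
If $f$ solves \eqref{eq:lintoy} and $f(0)\le A\vv^{-q}$, then
\[
f(t)\le C(d,q)\,A\,y(t)\,\vv^{-q},\qquad y(t):=1+\int_0^t\|a(s)\|_{L^\infty}\dd s .
\]
\end{lemma}

\begin{proof}
We have $L\vv^{-q}=(d-q)\vv^{-q}+O(\vv^{-q-2})$, which is negative for large $v$. Hence $L\vv^{-q}\le C_0\mu$ for some $C_0=C_0(d,q)>0$. Put
\[
\bar f=A\vv^{-q}+AC_0(y(t)-1)\mu .
\]
Since $L\mu=0$, we have $Y\bar f=AC_0\|a(t)\|_{L^\infty}\mu\ge aL\bar f$. By comparison, $f\le\bar f$.
\end{proof}

When $a=\rho[f]$, integrating in $v$ gives $y'\le CAy$. This proves the bound in Theorem~\ref{thm:toy}(i).

\subsection{Lower bounds}

We alternate free transport and diffusion in velocity, following the scheme of \cite{HST1,AZ}. Functions on $\T^d$ are viewed as periodic functions on $\R^d$.

\begin{lemma}\label{lem:barriers}
Let $f$ solve \eqref{eq:lintoy}, and let $\delta>0$.
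\begin{enumerate}
\item[(a)] Suppose that $f(s)\ge\delta$ in $B_r(x_0)\times B_R(w)$ and that $\tau>0$ satisfies
\begin{equation}\label{eq:small}
8\Lambda\tau\Big[d\Big(\frac{\tau^2}{r^2}+\frac1{R^2}\Big)+(|w|+R)\Big(\frac\tau r+\frac1R\Big)\Big]\le1 .
\end{equation}
Then $f\ge\delta/4$ where $s\le t\le s+\tau$, $|x-x_0-(t-s)v|\le r/2$ and $|v-w|\le R/2$.
\item[(b)] Let $X\in C^2([s,s'];\R^d)$ and $\eps\in(0,1)$. Suppose that $a\ge\lambda>0$ where $|x-X(t)|<\eps$, and that $f(s)\ge\delta$ in $B_\eps(X(s))\times B_{2\eps}(\dot X(s))$. Then $f\gtrsim\delta$ near the curve $(t,X(t),\dot X(t))$, $s<t<s'$. The neighbourhood and the constant depend only on $X,\eps,\lambda,\Lambda,d$.
\item[(c)] If $f(s)\ge\delta$ in $\T^d\times B_1$, then $f(t)\ge\delta e^{-K\Lambda(t-s)}(1-|v|^2)_+^3$ for $t\ge s$, with $K=K(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put
\[
\psi=1-\frac{|x-x_0-(t-s)v|^2}{r^2}-\frac{|v-w|^2}{R^2}-\frac{t-s}{4\tau}.
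\]
For $s\le t\le s+\tau$, condition \eqref{eq:small} gives $aL\psi\ge-1/(4\tau)=Y\psi$ in $\{\psi>0\}$. Hence $f\ge\delta\psi$.

(b) Put $N=1+d\Lambda\eps^{-2}$ and
\[
\eta=N(x-X(t)),\qquad\xi=v-\dot X(t)-\eta,\qquad\psi=1-\eps^{-2}(|\eta|^2+|\xi|^2).
\]
In $\{\psi>0\}$ we have $|x-X|<\eps$ and $|v-\dot X|<2\eps$. Moreover $\nabla_v\psi=-2\eps^{-2}\xi$, $\Delta_v\psi=-2d\eps^{-2}$ and
\[
Y\psi=-2N(1-\psi)+4N\eps^{-2}|\xi|^2-\ddot X\cdot\nabla_v\psi .
\]
By the choice of $N$, there is a constant $B$ such that
\[
Y\psi-a(\Delta_v\psi+v\cdot\nabla_v\psi)\le2N\psi+B|\nabla_v\psi|\quad\text{in }\{\psi>0\}.
\]
Thus $\phi=e^{-K(t-s)}\psi_+^3$ satisfies
\[
e^{K(t-s)}(Y\phi-aL\phi)\le(6N-K)\psi_+^3+3B\psi_+^2|\nabla_v\psi|-6\lambda\psi_+|\nabla_v\psi|^2 .
\]
The right-hand side is nonpositive for large $K$, by Young's inequality. Hence $f\ge\delta\phi$.

(c) With $\psi=(1-|v|^2)_+$, we have $L\psi^3\ge24|v|^2\psi-6(d+1)\psi^2\ge-K\psi^3$. The stated lower bound is therefore a subsolution.
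\end{proof}

We say that a sequence of functions is \emph{uniformly positive near a point} if, for all large $n$, its terms are bounded below by a fixed positive constant in a fixed neighbourhood of that point.

\begin{lemma}\label{lem:lower}
Let $(f_n,a_n)$ solve \eqref{eq:lintoy} on $(0,T)$, with $0\le a_n\le\Lambda$ and $f_n(0)\ge\delta>0$ in $B_r(x_0)\times B_r(v_0)$. Assume that $(a_n)$ is uniformly positive near $(t,x)$ whenever $0<t<T$ and $(f_n)$ is uniformly positive near some $(t,x,v)$. Then $(a_n)$ is uniformly positive near every point of $(0,T)\times\T^d$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the set of $(t,x)\in(0,T)\times\T^d$ such that $(f_n)$ is uniformly positive near $(t,x,v)$ for some $v$.

If $(t,x)\in\mathcal G$, then $(f_n)$ is uniformly positive near $(t,x,v')$ for \emph{every} $v'$. Indeed, choose $\gamma\in C^2([-1,1];\R^d)$ with $\gamma(-1)=\gamma(0)=0$, $\gamma'(-1)=v$ and $\gamma'(0)=v'$. Then apply Lemma~\ref{lem:barriers}(b) to $X(t')=x+\sigma\gamma((t'-t)/\sigma)$, with $\sigma$ and $\eps$ small.

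By Lemma~\ref{lem:barriers}(a), $\mathcal G$ contains $(0,\tau_0)\times\overline{B_{r/4}(x_0)}$ for some $\tau_0>0$. Fix $t\in(0,\tau_0)$ and any $x$. For small $\tau$ put
\[
s=t-\tau/2,\qquad w=2(x-x_0)/\tau,\qquad R=\tau^{-1/2}.
\]
With $r/4$ in place of $r$, the left-hand side of \eqref{eq:small} tends to $0$ as $\tau\to0$. Fix $\tau$ so that \eqref{eq:small} holds. By the previous paragraph and compactness, $f_n(s)\ge\delta'>0$ in $B_{r/4}(x_0)\times B_R(w)$ for large $n$. Lemma~\ref{lem:barriers}(a) shows that $(f_n)$ is uniformly positive near $(t,x,w)$.

Thus $\mathcal G\supset(0,\tau_0)\times\T^d$. For each $t<\tau_0$, compactness now gives a uniform positive lower bound for $f_n(t)$ in $\T^d\times B_1$, for large $n$. Lemma~\ref{lem:barriers}(c) propagates positivity to all later times.
\end{proof}

\subsection{The Schauder estimate for the toy model}

We recall the H\"older estimate of \cite{GIMV}. Let $F$ be a weak solution in $Q_2$ of
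\[
YF=\nabla_v\cdot(\mathsf A\nabla_vF)+\mathsf B\cdot\nabla_vF+\mathsf s,\qquad\lambda I\le\mathsf A\le\Lambda I,\quad|\mathsf B|\le\Lambda,
\]
with measurable coefficients. Then $\|F\|_{C^{\alpha_0}(Q_1)}\le C(\|F\|_{L^2(Q_2)}+\|\mathsf s\|_{L^\infty(Q_2)})$, where $\alpha_0\in(0,1)$ and $C$ depend only on $d,\lambda,\Lambda$. We combine it with Theorem~\ref{thm:main} on rescaled cylinders, in the manner of \cite{HST2,HW}.

\begin{lemma}\label{lem:reg}
Let $f$ solve \eqref{eq:lintoy} on $(t_1,t_2)$, with $0<\lambda\le a\le\Lambda$ and $f\le\Lambda\vv^{-q}$. Fix $0<\alpha<\min(\alpha_0,q-d)$. Then
\begin{equation}\label{eq:rho}
[\rho[f](t)]_{C^{\alpha/3}(\T^d)}\lesssim\min(1,t-t_1)^{-\alpha/2}.
\end{equation}
If $a$ also satisfies a bound of the form \eqref{eq:rho}, then for $t_1<t_0<t_2$
\begin{equation}\label{eq:scaled}
\|f_{z_0,r}\|_{2+\alpha,Q_1}\lesssim\langle v_0\rangle^{-q},\qquad r:=\tfrac14\min\big(\sqrt{t_0-t_1},\langle v_0\rangle^{-1}\big).
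\end{equation}
\end{lemma}

\begin{proof}
Put $F=f_{z_0,r}$ and $\tilde a=a_{z_0,r}$. In $Q_2$ we have $|F|\lesssim\langle v_0\rangle^{-q}$ and
\[
YF=\tilde a\,\Delta_vF+\tilde a\,r(v_0+rv)\cdot\nabla_vF+dr^2\tilde aF .
\]
The coefficients are uniformly bounded, and $\tilde a\Delta_vF=\nabla_v\cdot(\tilde a\nabla_vF)$. We use the H\"older estimate if $|x-x_0|<r^3$ and the upper bound on $f$ otherwise. This gives
\[
|f(t_0,x,v_0)-f(t_0,x_0,v_0)|\lesssim\langle v_0\rangle^{-q}r^{-\alpha}|x-x_0|^{\alpha/3}.
\]
Since $q-\alpha>d$, integrating in $v_0$ proves \eqref{eq:rho}.

In $Q_{2r}(z_0)$ we have $\min(1,t-t_1)\ge r^2$. So if $a$ satisfies \eqref{eq:rho}, the coefficients above are uniformly bounded in $\Cxv(Q_2)$. Theorem~\ref{thm:main} gives \eqref{eq:scaled}.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{thm:toy}(i)]
Truncate and mollify $\fin$ to obtain $\fin^n\in C_c^\infty$ with $0\le\fin^n\le2A\vv^{-q}$. These data converge to $\fin$ in $L^1\cap L^2$ and have a common positive lower bound on a fixed ball.

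Let $\eta_n$ be a smooth probability density supported in $(\frac1n,\frac2n)\times B_{1/n}$. We solve
\[
Yf_n=a_nLf_n,\qquad f_n(0)=\fin^n,\qquad a_n=\tfrac1n+\eta_n*_{t,x}\rho[f_n],
\]
with $\rho[f_n]:=0$ for $t<0$. Because of the delay, this is a succession of linear problems with smooth coefficients on intervals of length $1/n$. We solve them for $h=f_n/\mu$, which satisfies $Yh=a_n(\Delta_vh-v\cdot\nabla_vh)$. By \eqref{eq:FK} we obtain a global smooth solution with $0\le f_n\le C_n\mu$.

By Lemma~\ref{lem:upper}, the function $y_n(t)=1+\int_0^t\|a_n\|_{L^\infty}$ satisfies $y_n(t)\le1+t+CA\int_0^ty_n$. Hence $a_n$ and $\vv^qf_n$ are bounded on bounded time intervals, uniformly in $n$.

The hypothesis of Lemma~\ref{lem:lower} holds by the definition of $a_n$. So for large $n$, the functions $a_n$ have a common positive lower bound on each compact time interval in $(0,\infty)$. By \eqref{eq:rho}, $\rho[f_n]$ is uniformly H\"older continuous in $x$ on such intervals, and therefore so is $a_n$. By \eqref{eq:scaled}, a subsequence of $(f_n,\nabla_vf_n,D_v^2f_n)$ converges locally uniformly for $t>0$. Call the limit $(f,\nabla_vf,D_v^2f)$. The uniform decay in $v$ implies that $a_n\to\rho[f]$ locally uniformly. Thus $f$ is a classical solution of \eqref{eq:toy}.

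It remains to check the initial condition. For a test function $\varphi$ and $t\le1$, the equation gives $|\int(f_n(t)-\fin^n)\varphi|\le C_\varphi t$. Hence $f(t)\rightharpoonup\fin$ in $L^2$ as $t\to0$. Moreover $Y(f_n^2)\le a_nL(f_n^2)+da_nf_n^2$, so $\|f(t)\|_{L^2}\le e^{Ct}\|\fin\|_{L^2}$ for $t\le1$. The convergence is therefore strong in $L^2$, and also in $L^1$ by the decay in $v$.
\end{proof}

\subsection{An averaging inequality for short times}

The following is a form of the velocity averaging lemma of \cite{GLPS}. Its proof uses the method of \cite{BD}.

\begin{lemma}\label{lem:avg}
Let $R,\ell\ge1$. Let $u,G_0,G_1\in L^2((0,T)\times\T^d\times\R^d)$ be supported in $|v|\le R$, with $Yu=G_0+\nabla_v\cdot G_1$ and $u(0)=0$. Then
\[
\|\rho[u]\|_{L^2((0,T)\times\T^d)}\le C(d)R^{d/2}\Big(\ell^{-1/2}\|u\|_{L^2}+T\ell\,\|(G_0,G_1)\|_{L^2}\Big).
\]
\end{lemma}

\begin{proof}
Extend all functions by zero to $t<0$. Let $u^\xi$ and $G^\xi$ be the Fourier coefficients in $x$ of $u$ and $(G_0,G_1)$. Hats denote Fourier transforms in $(x,v)$. For $s\ge0$,
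\[
\hat u(t,\xi,0)=\hat u(t-s,\xi,s\xi)+\int_0^s\big(\hat G_0+is'\xi\cdot\hat G_1\big)(t-s',\xi,s'\xi)\dd s' .
\]
If $s\le T$ and $s|\xi|\le\ell$, the last term has $L^2(0,T)$ norm at most $CR^{d/2}T\ell\|G^\xi\|_{L^2}$.

If $T|\xi|\le\ell$, we take $s=T$, and the first term vanishes. Otherwise we average over $0<s<\ell/|\xi|$. With $e=\xi/|\xi|$, the average of the first term has $L^2(0,T)$ norm at most
\[
\Big(\frac1\ell\int_0^T\!\!\int_\R|\hat u(t,\xi,\sigma e)|^2\dd\sigma\dd t\Big)^{1/2}\lesssim\ell^{-1/2}R^{(d-1)/2}\|u^\xi\|_{L^2}.
\]
Here we used Plancherel's theorem in the direction $e$ and the Cauchy--Schwarz inequality in the other directions. Summing the squares over $\xi$ completes the proof.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:toy}(ii)]
Let $f_1,f_2$ be solutions with datum $\fin$, and put $\rho_i=\rho[f_i]$.

\medskip\noindent\textbf{Step 1: pointwise bounds.}
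Since $\cP=\T^d$, Lemma~\ref{lem:barriers}(a) and a finite covering of $\T^d$ give a positive lower bound for $\rho_i$ for small times. Lemma~\ref{lem:lower}, applied to constant sequences, covers later times. So on each bounded time interval we have $0<\lambda\le\rho_i\le\Lambda$. By Lemma~\ref{lem:reg} with $t_1=0$,
\begin{equation}\label{eq:grad}
|\nabla_vf_i|+|v|f_i\lesssim t^{-1/2}\vv^{1-q},\qquad0<t\le1 .
\end{equation}

\medskip\noindent\textbf{Step 2: the energy estimate.}
Since $q>d+1$, we can fix $k$ with $d/2<k<q-1-d/2$. Put $\omega=\vv^k$, $w=f_1-f_2$ and $n=\rho[w]$. Then $Yw=\nabla_v\cdot G$, where
\[
G=\rho_1(\nabla_vf_1+vf_1)-\rho_2(\nabla_vf_2+vf_2)=\rho_1(\nabla_vw+vw)+n(\nabla_vf_2+vf_2).
\]
Below, $\|\cdot\|$ is the $L^2$ norm at a fixed time. By \eqref{eq:grad} and the choice of $k$, we may integrate by parts for $t>0$:
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\omega w\|^2=-\iint G\cdot\nabla_v(\omega^2w)\dd x\dd v .
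\]
The term $\rho_1vw$ contributes $O(\|\omega w\|^2)$, after a further integration by parts. By \eqref{eq:grad}, $\|\omega\,n(\nabla_vf_2+vf_2)\|\lesssim t^{-1/2}\|n\|$. Young's inequality gives
\begin{equation}\label{eq:energy}
\frac{\mathrm d}{\mathrm dt}\|\omega w\|^2+\lambda\|\omega\nabla_vw\|^2\lesssim\|\omega w\|^2+\frac{\|n\|^2}t .
\end{equation}
The same computation for $f_i$ alone has no singular term, so $\int_0^1\|\omega\nabla_vf_i\|^2\dd t<\infty$. Therefore, for $T\le1$, the nondecreasing quantity
\[
E(T):=\sup_{t\le T}\|\omega w(t)\|^2+\int_0^T\|\vv^{-1}G\|^2\dd t
\]
is finite. By dominated convergence, $\|\omega w(t)\|\to0$ as $t\to0$. Then \eqref{eq:energy}, Gr\"onwall's lemma and the second formula for $G$ give
\begin{equation}\label{eq:E}
E(T)\lesssim\int_0^T\frac{\|n(t)\|^2}t\dd t .
\end{equation}

\medskip\noindent\textbf{Step 3: the gain for the density.}
Let $R\ge1$, and let $\chi_R=\chi(v/R)$ be a cutoff equal to $1$ in $B_R$ and supported in $B_{2R}$. Apply Lemma~\ref{lem:avg} with
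\[
u=\chi_Rw,\qquad G_1=\chi_RG,\qquad G_0=-G\cdot\nabla_v\chi_R,\qquad\ell=T^{-1/3}.
\]
We have $\|u\|_{L^2}\le(TE(T))^{1/2}$ and $\|(G_0,G_1)\|_{L^2}\lesssim RE(T)^{1/2}$. For the remaining velocities, the Cauchy--Schwarz inequality gives $\|\rho[(1-\chi_R)w]\|\lesssim R^{d/2-k}\|\omega w\|$. Hence
\[
\|n\|_{L^2((0,T)\times\T^d)}\lesssim\big(R^{d/2+1}T^{1/6}+R^{d/2-k}\big)\big(TE(T)\big)^{1/2}.
\]
Choose $R=T^{-1/(6k+6)}$. With $\gamma=(2k-d)/(6k+6)>0$, we obtain
\[
\int_0^T\|n\|^2\dd t\lesssim T^{1+\gamma}E(T)\qquad\text{for all }T\le1 .
\]
We apply this with $2^{-j}T$ in place of $T$ and sum over dyadic intervals:
\[
\int_0^T\frac{\|n\|^2}t\dd t\le\sum_{j\ge0}\frac{2^{j+1}}T\int_0^{2^{-j}T}\|n\|^2\dd t\lesssim T^\gamma E(T).
\]
Together with \eqref{eq:E}, this gives $E(T)\le CT^\gamma E(T)$. So $E(T)=0$ for small $T$.

The same argument applies starting from any time at which $f_1$ and $f_2$ agree. By continuity in $L^1$, they agree for all times.
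\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} F. Anceschi and Y. Zhu, On a spatially inhomogeneous nonlinear Fokker--Planck equation: Cauchy problem and diffusion asymptotics, \emph{Anal. PDE} 17 (2024), 379--420.

\bibitem{BB} S. Biagi and M. Bramanti, Schauder estimates for Kolmogorov--Fokker--Planck operators with coefficients measurable in time and H\"older continuous in space, \emph{J. Math. Anal. Appl.} 533 (2024), 127996.

\bibitem{BBS} S. Biagi, M. Bramanti and B. Stroffolini, KFP operators with coefficients measurable in time and Dini continuous in space, arXiv:2305.11641.

\bibitem{Bo} F. Bouchut, Hypoelliptic regularity in kinetic equations, \emph{J. Math. Pures Appl.} 81 (2002), 1135--1159.

\bibitem{BD} F. Bouchut and L. Desvillettes, Averaging lemmas without time Fourier transform and application to discretized kinetic equations, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 129 (1999), 19--36.

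\bibitem{Br} A. Brandt, Interior Schauder estimates for parabolic differential- (or difference-) equations via the maximum principle, \emph{Israel J. Math.} 7 (1969), 254--262.

\bibitem{CHM} P.-\'E. Chaudru de Raynal, I. Honor\'e and S. Menozzi, Sharp Schauder estimates for some degenerate Kolmogorov equations, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 22 (2021).

\bibitem{DW} H. Dong and W. Wang, Several counterexamples to kinetic Schauder estimates, arXiv:2607.20682.

\bibitem{DY} H. Dong and T. Yastrzhembskiy, Global Schauder estimates for kinetic Kolmogorov--Fokker--Planck equations, \emph{Adv. Nonlinear Stud.} 25 (2025), 422--455.

\bibitem{GH} W. Golding and C. Henderson, Global smooth solutions to the inhomogeneous Landau--Fermi--Dirac equation, arXiv:2608.31071.

\bibitem{GIMV} F. Golse, C. Imbert, C. Mouhot and A. F. Vasseur, Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 19 (2019), 253--295.

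\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame and R. Sentis, Regularity of the moments of the solution of a transport equation, \emph{J. Funct. Anal.} 76 (1988), 110--125.

\bibitem{HST1} C. Henderson, S. Snelson and A. Tarfulea, Local existence, lower mass bounds, and a new continuation criterion for the Landau equation, \emph{J. Differential Equations} 266 (2019), 1536--1577.

\bibitem{HST2} C. Henderson, S. Snelson and A. Tarfulea, Local solutions of the Landau equation with rough, slowly decaying initial data, arXiv:1909.05914.

\bibitem{HW} C. Henderson and W. Wang, Kinetic Schauder estimates with time-irregular coefficients and uniqueness for the Landau equation, arXiv:2205.12930.

\bibitem{Ho} L. H\"ormander, Hypoelliptic second order differential equations, \emph{Acta Math.} 119 (1967), 147--171.

\bibitem{IM} C. Imbert and C. Mouhot, The Schauder estimate in kinetic theory with application to a toy nonlinear model, \emph{Ann. H. Lebesgue} 4 (2021), 369--405; arXiv:1801.07891.

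\bibitem{IS} C. Imbert and L. Silvestre, The Schauder estimate for kinetic integral equations, \emph{Anal. PDE} 14 (2021), 171--204.

\bibitem{Lo} A. Loher, Quantitative Schauder estimates for hypoelliptic equations, arXiv:2305.00463.

\bibitem{LPP} G. Lucertini, S. Pagliarani and A. Pascucci, Optimal Schauder estimates for kinetic Kolmogorov equations with time measurable coefficients, arXiv:2304.13392.

\bibitem{Lu} A. Lunardi, Schauder estimates for a class of degenerate elliptic and parabolic operators with unbounded coefficients in $\R^n$, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 24 (1997), 133--164.

\bibitem{Ma} M. Manfredini, The Dirichlet problem for a class of ultraparabolic equations, \emph{Adv. Differential Equations} 2 (1997), 831--866.

\bibitem{Si} L. Simon, Schauder estimates by scaling, \emph{Calc. Var. Partial Differential Equations} 5 (1997), 391--407.

\bibitem{W} W. Wang, Weak-strong uniqueness for the Landau equation, arXiv:2611.27178.

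\end{thebibliography}

\end{document}
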